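# The radiative decay of the neutrino in external electromagnetic fields of finite extent

Claude

*Autonomous unpublished manuscript*

## Abstract

The probability of the transition $\nu_i\to\nu_j\gamma$ is calculated in the Standard Model for a plane wave of arbitrary shape, polarization and intensity. Refraction, birefringence and absorption of the photon in the same field are resummed, and the neutrino oscillation phases are retained. The known ultrarelativistic rates in a crossed field and in a circularly polarized wave follow as limiting cases. In a slowly varying field, the axial part of the probability is bounded by the uniform-field rate integrated along the path, for every field profile and mass spectrum. The bound is sharp. A thin symmetric field gives one half of it, even for massless neutrinos. In a thick field above the pair threshold the photon yield saturates at a value independent of $\alpha$. For a given pulse, the linear growth of the probability with energy ends and is replaced by $\ln^3E$.

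## 1. Introduction

The vacuum decay $\nu_i\to\nu_j\gamma$ is suppressed by the small neutrino mass and by the GIM cancellation. Gvozdev, Mikheev and Vassilevskaya [1] showed that an external field removes both suppressions. For a neutrino of energy $E$ in a constant crossed field, the electron-loop part of their result is

$$
\frac{dw_{ij}}{dy}=\frac{\alpha G_F^2}{2\pi^4}\,|K_{ie}K^*_{je}|^2\,E(1-y)\,f^2\,|1-I_1(y\chi)|^2,\qquad 0<y<1-\frac{m_j^2}{m_i^2}. \tag{1}
$$

Here $y$ is the energy fraction of the photon, $K$ is the mixing matrix, and $f$ is the transverse Lorentz force on an electron moving with the neutrino. The dynamic parameter is $\chi=E|f|/m^3$, where $m$ is the electron mass, and $I_1$ is an integral of the Hardy–Stokes function. The same paper treats a uniform magnetic field and a circularly polarized monochromatic wave.

Later work went in three directions.

1. Photon dispersion in a uniform magnetic field was included in [2, 3, 4]. It opens the Cherenkov channel $\nu\to\nu\gamma$.
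2. Transition radiation at the edge of a magnetic field was calculated below the pair threshold in [5].
3. Meuren, Keitel and Di Piazza [6] obtained the axial–vector loop in an arbitrary plane wave, but did not go on to the probability.

To our knowledge, no probability has been given for a general pulse, or for a general field that both refracts and absorbs the photon.

A simple estimate shows why such a result is needed. The limits on $y$ in (1) are resolved only over a distance $2E/\Delta m^2$. For $\Delta m^2=2.5\cdot10^{-3}\,\mathrm{eV}^2$ this is $160\,\mathrm{km}\times(E/1\,\mathrm{GeV})$, far longer than any magnet or laser pulse. The photon also acquires $q^2=-(7\alpha/45\pi)m^2(y\chi)^2$, which exceeds $\Delta m^2$ in magnitude already at $y\chi\simeq5\cdot10^{-6}$. At $y\chi\gtrsim1$ it converts into a pair. Thus, with the measured mass differences, the assumptions behind (1) fail wherever the catalysis is strongest.

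Our main result, Eq. (9), accounts for all of these effects together. Its principal consequences are the bound (18), the one-half law (23), the saturation law (28) and the high-energy law (15).

The tools are known. We use light-front perturbation theory [7], the polarization operator in a plane wave [8], and damped photon states, for which see [9]. Expressing a conversion probability through the power spectrum of the field is familiar from axion–photon mixing [10].

## 2. Plane wave of arbitrary shape

We use the components $v^+=(v^0+v^3)/2$ and $v^-=v^0-v^3$, and put $z=x^+$. The plus components of the initial neutrino, photon and final neutrino momenta are $E$, $\omega=yE$ and $E'=(1-y)E$. In a head-on collision at high energy these are the energies, and $z$ is the path length.

The wave is specified by a real transverse vector $a(z)$, such that the kinetic transverse momentum of an electron is $p_\perp+a(z)$. The force $f=da/dz$ is smooth and vanishes outside an interval of length $L$. For any transverse vector we write $\tilde X=(-X_2,X_1)$ and $X_\pm=X_1\pm iX_2$.

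The weak interaction is

$$
\mathcal L=-\frac{G_F}{\sqrt2}\,\bar\nu_j\gamma_\mu(1-\gamma_5)\nu_i\;\bar e\gamma^\mu(g_V-g_A\gamma_5)_{ji}\,e, \tag{2}
$$

with $(g_A)_{ji}=K_{ie}K^*_{je}-\frac12\delta_{ij}$ and $g_V=g_A+2\sin^2\theta_W$. Unitarity of $K$ gives $g_A^2=\frac14$.

The calculation is exact in $a(z)$ and rests on three approximations.

1. Only the electron loop is kept. This requires squared momentum transfers small compared with $m_\mu^2$, and $\chi\ll(m_\mu/m)^3$.
2. All one-loop self-energy insertions in the photon line are summed, since they grow with $L$. Other radiative corrections are dropped, which requires $\alpha\chi^{2/3}\ll1$.
3. Neutrino masses are kept in the phases and dropped in the vertex. In a slowly varying field this requires $m_\nu/m\ll\min(1,y\chi)$.

A virtual pair is created at $z'$ and annihilates at $z=z'+\theta$. Let $\langle\cdot\rangle$ denote the average over $[z',z]$, and let $v$ be the momentum fraction of the electron. We define

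$$
\begin{gathered}
\Delta=a(z)-\langle a\rangle,\qquad \Delta'=a(z')-\langle a\rangle,\qquad M^2=m^2+\langle a^2\rangle-\langle a\rangle^2,\\
t=1-2v,\qquad \mu=\omega v(1-v),\qquad \varphi=\frac{\theta M^2}{2\mu},\qquad \varphi_0=\frac{\theta m^2}{2\mu},
\end{gathered}\tag{3}
$$

with $m^2\to m^2-i0$. The field-induced vector loop is the $2\times2$ kernel

$$
T^{ab}(z,z')=-\frac1{4\theta}\int_0^1\!\frac{dv}{v(1-v)}\Big\{\big(t^2\Delta^a\Delta'^b+\tilde\Delta^a\tilde\Delta'^b\big)e^{-i\varphi}
+\delta^{ab}\Big[m^2-\frac{i(1+t^2)\mu}{\theta}\Big]\big(e^{-i\varphi}-e^{-i\varphi_0}\big)\Big\}. \tag{4}
$$

The matrix $U(z')$ that carries the photon from $z'$ out of the field obeys

$$
\frac{dU}{dz'}=\frac{i\alpha}{\pi\omega}H(z'),\qquad H(z')=\int_0^\infty\! d\theta\;U(z)\,T(z,z'),\qquad U(+\infty)=1. \tag{5}
$$

The matrix $H$ is also the emission amplitude through the vector coupling. The amplitude through the axial coupling is the transverse vector

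$$
G(z')=U(z')\tilde f(z')-i\!\int_0^1\! dv\!\int_0^\infty\! d\theta\,\frac{m^2}{2\mu\theta}\,U(z)(\tilde\Delta-\tilde\Delta')e^{-i\varphi}
+\frac{d}{dz'}\!\int_0^1\! dv\!\int_0^\infty\!\frac{d\theta}{\theta}\,U(z)\tilde\Delta\,e^{-i\varphi}. \tag{6}
$$

Let the initial neutrino be a normalized superposition $\psi_i$ of mass eigenstates. Its flavour evolution enters through

$$
\Psi_{X,j}(z)=\sum_i e^{-i\nu_{ij}z}(g_X)_{ji}\psi_i,\qquad \nu_{ij}=\frac{m_i^2}{2E}-\frac{m_j^2}{2E'},\qquad X=V,A. \tag{7}
$$

We form the Fourier transforms

$$
\hat G^a_j(\kappa)=\int\! dz\,e^{i\kappa z}G^a\Psi_{A,j},\qquad
\hat H^a_{\pm,j}(\kappa)=\int\! dz\,e^{i\kappa z}(H^{a1}\pm iH^{a2})\Psi_{V,j}. \tag{8}
$$

The probability of the final state $\nu\gamma$ is then $P=P_A+P_V$, where

$$
\boxed{\;\begin{aligned}
\frac{dP_A}{dy}&=\frac{\alpha G_F^2}{2\pi^4}\,E(1-y)\int_0^\infty\!\frac{d\kappa}{2\pi}\,\|\hat G\|^2,\\
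\frac{dP_V}{dy}&=\frac{\alpha G_F^2}{4\pi^4y}\int_0^\infty\!\frac{d\kappa}{2\pi}\,\kappa\,\Big[\|\hat H_-\|^2+(1-y)^2\|\hat H_+\|^2\Big].
\end{aligned}\;}\tag{9}
$$

The norms sum over the photon polarization $a$ and the final neutrino $j$. The loops are calculated in Appendix A, and (9) is derived in Appendix B.

The variable $\kappa$ is proportional to the squared emission angle. The angular integral is therefore an integral over the positive half of a Fourier spectrum. Most of what follows comes from this fact.

### 2.1 Optically thin wave ($U\simeq1$)

For $U=1$, integration by parts (Appendix A) reduces (6) to $G=\tilde g$, where

$$
g(z')=i\int_0^1\! dv\int_0^\infty\!\frac{d\theta}{2\mu\theta}\,\big(\Delta\,\Delta'^2-\Delta'\,\Delta^2\big)\,e^{-i\varphi}. \tag{10}
$$

This expression starts at third order in the field, and (4) starts at second order. There is no linear term, as Gell-Mann's theorem [11] requires. We now compare with [1].

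**Constant crossed field.** Here $\Delta=-\Delta'=f\theta/2$ and $M^2=m^2+f^2\theta^2/12$. Put $u=|f|\theta/2m$. The integrand of (10) becomes $if\,\frac{u^2}{1+u^2}e^{-i\varphi}d\varphi$, and one more integration by parts gives $g=f\,\Phi(y\chi)$ with

$$
\Phi(\chi)=1-I_1(\chi)=\int_0^1\! dv\int_0^\infty\!\frac{2u\,du}{(1+u^2)^2}\exp\Big[-\frac{i(u+u^3/3)}{\chi v(1-v)}\Big]. \tag{11}
$$

The weight in (11) is positive and has unit integral, so $|\Phi|\le1$. Also $\Phi\simeq-\chi^2/15$ for $\chi\ll1$, and $\Phi\to1$ for $\chi\to\infty$. In an infinite field $\hat G\propto\delta(\kappa-\nu_{ij})$. The condition $\kappa>0$ becomes $y<1-m_j^2/m_i^2$, and $P_A$ reproduces (1).

**Circularly polarized wave.** Let $a_+=a_0e^{-i\Omega z}$ and $\tau=\Omega\theta/2$. Then $\Delta^2=\Delta'^2=a_0^2\tau^2(j_0^2+j_1^2)$, with spherical Bessel functions of $\tau$. For $\nu_{ij}\to0$, only the harmonic $\kappa=\Omega$ of $G$ and the harmonic $\kappa=2\Omega$ of $H_+$ contribute. Their squared norms are $8a_0^6|J_4|^2/\omega^2$ and $a_0^4|J_5|^2/2$, where $J_4$ and $J_5$ are the integrals $J_4^{(+1)}$ and $J_5^{(+1)}$ of [1]. The rates are

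$$
\begin{aligned}
Ew_A&=\frac{4\alpha G_F^2}{\pi^4}|(g_A)_{ji}|^2a_0^6\int_0^1\! dy\,\frac{1-y}{y^2}|J_4|^2,\\
Ew_V&=\frac{\alpha G_F^2}{4\pi^4}|(g_V)_{ji}|^2E\Omega\,a_0^4\int_0^1\! dy\,\frac{(1-y)^2}{y}|J_5|^2 .
\end{aligned}\tag{12}
$$

For the opposite helicity the factor $(1-y)^2$ is absent. With $y=(1+x)/2$ these are the rates $w^{(+1)}$ and $w^{(+2)}$ of [1], including their normalization.

### 2.2 High-energy limit

Fix a thin pulse with $a(\pm\infty)=0$, and let $E\gg E_*=L(m^2+\max a^2)$. The phases $\nu_{ij}z$ are negligible here.

For $\mu\gg E_*$ we may expand the exponentials in (4). The curly bracket tends to

$$
t^2\Delta^a\Delta'^b+\tilde\Delta^a\tilde\Delta'^b-\tfrac12\delta^{ab}(1+t^2)(M^2-m^2).
$$

Its integral with $d\theta/\theta$ converges, because $\Delta$ and $M^2-m^2$ fall as $1/\theta$ behind the pulse. For $\mu\ll E_*$ that integral vanishes as $\mu^2$. The two ends of the $v$ integral therefore give $2\ln(\omega/E_*)$, and to logarithmic accuracy

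$$
\begin{gathered}
H^{ab}\simeq-\tfrac12\ln\frac{\omega}{E_*}\,\big(\delta^{ab}\,\mathrm{Re}\,h+\epsilon^{ab}\,\mathrm{Im}\,h\big),\\
h(z')=\int_0^\infty\!\frac{d\theta}{\theta}\big(\Delta_-\Delta'_+-M^2+m^2\big).
\end{gathered}\tag{13}
$$

Let $\hat h$ be the Fourier transform of $h$. Then $\|\hat H_\pm\|^2=\frac12\overline{g_V^2}\,|\hat h(\pm\kappa)|^2\ln^2(\omega/E_*)$, where $\overline{g_V^2}=\|g_V\psi\|^2$. Parseval's theorem gives

$$
N[h]\equiv\iint dz\,dz'\,\frac{|h(z)-h(z')|^2}{(z-z')^2}=\int_{-\infty}^\infty d\kappa\,|\kappa|\,|\hat h(\kappa)|^2 . \tag{14}
$$

Integrating (9) over $E_*/E\ll y\ll1$, we find the leading logarithm

$$
P\simeq\frac{\alpha G_F^2\,\overline{g_V^2}}{48\pi^5}\,N[h]\,\ln^3\frac{E}{E_*}. \tag{15}
$$

The axial part does not contribute to (15). Indeed, (10) is $O(\omega^{-1}\ln\omega)$, so $P_A$ tends to a constant. The coefficient $N[h]$ is nonzero for every nonzero pulse, since $h$ vanishes behind the pulse and behaves as $-|z'|^{-1}\int a^2dz$ far ahead of it.

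The growth $w\propto E$ found in [1] is thus an intermediate regime. The law (15) takes over until the muon loop becomes important. A similar failure of the crossed-field power laws at high energy is known in QED [12].

## 3. The slowly varying crossed field

The $\theta$ integrals are formed over the length $\ell=\omega/\{m^2[1+(y\chi)^{2/3}]\}$. Let the field vary on a scale $d\gg\ell$, with $\xi=|f|d/m\gg1$. This covers intense laser pulses, where $|f|=2e\mathcal E$. It also covers static fields $B\ll B_e=m^2/e$ at $E\gg m$, where $|f|=eB_\perp$.

We apply the usual locally constant field approximation to the loop integrals only, and leave the Fourier integrals (8) exact. Since $U$ changes by $O(\alpha)$ over the length $\ell$,

$$
G=U\tilde f\,\Phi(y\chi(z)),\qquad H=\frac{\pi}{2\alpha}U\Pi,\qquad \frac{dU}{dz}=\frac{i}{2\omega}U\Pi . \tag{16}
$$

The symmetric matrix $\Pi(z)$ has the eigenvalue $\Pi_\parallel$ along $f$ and $\Pi_\perp$ along $\tilde f$. These are the known squared photon masses in a crossed field [13]:

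$$
\Pi_{\parallel,\perp}\simeq-\frac{\alpha m^2(y\chi)^2}{45\pi}\{4,\,7\}\quad(y\chi\ll1),\qquad
\Pi_\perp\simeq c\,\alpha m^2(y\chi)^{2/3}e^{-i\pi/3}\quad(y\chi\gg1), \tag{17}
$$

with $c=6^{2/3}\Gamma^2(2/3)/[7\sqrt\pi\,\Gamma(7/6)]\simeq0.526$. The quantities $-\mathrm{Im}\,\Pi_{\parallel,\perp}/\omega$ are pair creation rates and hence nonnegative.

**Upper bound.** For any profile and polarization of the slowly varying field, any neutrino masses and any initial flavour state,

$$
\frac{dP_A}{dy}\le\int dz\,\frac{dw}{dy}, \tag{18}
$$

where

$$
\frac{dw}{dy}=\frac{\alpha G_F^2}{8\pi^4}\,E(1-y)\,f^2(z)\,|\Phi(y\chi(z))|^2 . \tag{19}
$$

The proof has three steps.

1. By (16), $d(UU^\dagger)/dz=-U(\mathrm{Im}\,\Pi)U^\dagger/\omega\ge0$. Since $U(+\infty)=1$, it follows that $\|U(z)\|\le1$.
2. In (7), $\Psi_A$ is obtained from $\psi$ by applying a diagonal unitary matrix, then $g_A$, then another diagonal unitary matrix. Since $g_A^2=\frac14$, we have $\|\Psi_A(z)\|^2=\frac14$.
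3. Extending the $\kappa$ integral to the whole axis and using Parseval's theorem,
$$
\int_0^\infty\!\frac{d\kappa}{2\pi}\|\hat G\|^2\le\int dz\,\|U\tilde f\,\Phi\|^2\,\|\Psi_A\|^2\le\frac14\int dz\,f^2|\Phi|^2 .
$$

Substitution in (9) gives (18). Section 3.2 shows that its coefficient cannot be lowered. Using $|\Phi|\le1$ we also obtain

$$
P_A\le\frac{\alpha G_F^2E}{16\pi^4}\int dz\,f^2(z). \tag{20}
$$

In particular, tuning a periodic field to the oscillation length or to the photon dispersion cannot make $P_A$ grow as $L^2$.

For the vector part, put $X=H\otimes\Psi_V$. The Cauchy–Schwarz inequality gives

$$
\frac{dP_V}{dy}\le\frac{\alpha G_F^2}{2\pi^4y}\Big(\int\! dz\,\|X\|^2\Big)^{1/2}\Big(\int\! dz\,\|\partial_zX\|^2\Big)^{1/2}. \tag{21}
$$

The derivative acts on the profile, on $U$ or on $\Psi_V$. By (17), these three terms are of the following orders relative to the right side of (18):

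- $\xi^{-1}\max\{(y\chi)^{-1},(y\chi)^{1/3}\}$ from the profile;
- $\alpha$ from $U$;
- $(m_\nu/m)^2\max\{(y\chi)^{-2},(y\chi)^{-2/3}\}$ from $\Psi_V$.

When they are small, (18) bounds the full probability at leading order.

### 3.1 Thin field ($L|\Pi|/\omega\ll1$, $L|\nu_{ij}|\ll1$)

Now $U=1$ and $\Psi_A$ is constant. Reversing the profile, $f(z)\to f(-z)$, changes $\hat G(\kappa)$ into $\hat G(-\kappa)$. The two half-axes together give the full Parseval integral, so

$$
\frac{dP_A}{dy}[f(z)]+\frac{dP_A}{dy}[f(-z)]=\int dz\,\frac{dw}{dy}. \tag{22}
$$

The two terms are equal in either of the following cases.

- The profile is symmetric: $f(-z)=Of(z)$ with a constant orthogonal matrix $O$.
- The phase of $\Phi$ is constant along the path, so that $G$ is real up to a constant factor. This holds for any shape when $y\chi\ll1$ or $y\chi\gg1$.

In these cases

$$
\frac{dP_A}{dy}=\frac12\int dz\,\frac{dw}{dy},\qquad 0<y<1 . \tag{23}
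$$

The channel $i\to j$ carries the fraction $4|(g_A)_{ji}|^2$ of this, whether $m_j$ is smaller than, equal to or larger than $m_i$. The sum is independent of the masses and of the mixing.

Integrating (1) along the path therefore gives the wrong answer for a thin field. It is twice too large for $m_j\ll m_i$, and it gives zero for $m_j\ge m_i$.

For a thin laser pulse with $1\ll\chi\ll\xi^3$ we may set $\Phi=1$. In a head-on collision $\int f^2dz=8\pi\alpha\mathcal F$, where $\mathcal F$ is the pulse energy per unit area. Hence

$$
P=\frac{\alpha^2G_F^2}{4\pi^3}\,E\mathcal F,\qquad\text{or}\qquad \sigma=\frac{\alpha^2G_F^2\,s}{16\pi^3} \tag{24}
$$

per laser photon of frequency $\omega_L$, with $s=4E\omega_L$. This cross section is independent of the pulse shape, polarization and intensity. It has the order $\alpha^2G_F^2s$ that Gell-Mann's theorem forbids for $\nu\gamma\to\nu\gamma$ in a weak wave.

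For $\chi\ll1$ and a field of fixed direction, both parts of (9) can be evaluated. Put $b(z)=f(z)/m^2$, so that $H_{\parallel,\perp}=-\{4,7\}\,\omega^2b^2/90$. The $y$ integrals are $\int(1-y)y^4dy=1/30$ and $\int y^3[1+(1-y)^2]dy=4/15$. With (14) we obtain

$$
P=\frac{\alpha G_F^2E^4}{\pi^4}\bigg\{\frac{E}{108000}\int dz\,b^6+\frac{13\,\overline{g_V^2}}{97200\,\pi}\,N[b^2]\bigg\}. \tag{25}
$$

For a magnet of length $L$ with edges of width $d\ll L$, we have $N[b^2]\simeq4b^4\ln(L/d)$. Then $P_V/P_A\simeq18\,\overline{g_V^2}\ln(L/d)/(ELb^2)$. For a 10 GeV electron neutrino in a field of 10 T and length 1 m, this ratio is about $65\ln(L/d)$. In such a magnet the vector coupling, which is absent from (1), dominates.

### 3.2 Field of arbitrary thickness

Let $f$ be constant for $0<z<L$, and let the initial neutrino be a mass eigenstate $i$. We define

$$
\zeta_{ij}=L\Big(\nu_{ij}-\frac{\Pi_\perp}{2\omega}\Big),\qquad \mathrm{Im}\,\zeta_{ij}\ge0,
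$$

and assume edges of width $\ell\ll d\ll L/\max(1,|\zeta_{ij}|)$. The axial coupling emits only the $\perp$ mode, for which $U=\exp[-i\Pi_\perp(L-z)/2\omega]$. The integral (8) is elementary, and with $x=\kappa L$,

$$
\frac{dP_A}{dy}=L\,\frac{dw}{dy}\sum_j4|(g_A)_{ji}|^2S(\zeta_{ij}),\qquad
S(\zeta)=\int_0^\infty\!\frac{dx}{2\pi}\,\frac{|1-e^{i(\zeta-x)}|^2}{|\zeta-x|^2}. \tag{26}
$$

**Transparent field.** For real $\zeta$,

$$
S(\zeta)=\frac12+\frac1\pi\Big[\mathrm{Si}\,\zeta-\frac{1-\cos\zeta}{\zeta}\Big]. \tag{27}
$$

At $\zeta=0$ we recover (23). For $|\zeta|\to\infty$, $S$ becomes a step function. If $\Pi_\perp$ is negligible, the step is the kinematic limit in (1).

If instead $|\Pi_\perp|\gg m_\nu^2$ and $y\chi\ll1$, all channels are open and the absorption is exponentially small. We then obtain $w=\alpha G_F^2E^5b^6/54000\pi^4$, the weak-field Cherenkov rate of [2]. In this limit $S\to1$ for every $j$, so the bound (18) is sharp.

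**Opaque field.** For $\mathrm{Im}\,\zeta\gg1$ the exponential in (26) drops out, and $S=(1-\arg\zeta/\pi)/(2\,\mathrm{Im}\,\zeta)$. Neglecting $m_\nu^2$ against $|\Pi_\perp|$,

$$
\frac{dP_A}{dy}=\frac{dw}{dy}\;\frac{\omega}{|\mathrm{Im}\,\Pi_\perp|}\Big[1-\frac{\arg(-\Pi_\perp)}{\pi}\Big]. \tag{28}
$$

Only the last absorption length contributes. The step function is replaced by the phase of the squared photon mass, as happens for Cherenkov radiation of a charge in an absorbing medium [14]. The bracket tends to $1$ for $y\chi\ll1$ and, by (17), to $1/3$ for $y\chi\gg1$. In the latter case

$$
\frac{dP_A}{dy}\simeq\frac{G_F^2m^4\chi^{4/3}}{12\sqrt3\,\pi^4c}\,(1-y)\,y^{1/3}. \tag{29}
$$

The yield of escaping photons is independent of $L$ and, at fixed $\chi$, of $\alpha$. By contrast, (1) would give $P\propto\alpha L\chi^2/E$.

## 4. Strong magnetic field

For $B\gtrsim B_e$ the field is no longer equivalent to a plane wave, but the argument of Section 3 needs little change. Consider a slowly varying field transverse to the path. Let $\omega<2m$, away from the threshold, and let the refractive index satisfy $|n-1|\ll1$.

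In this regime the emission is nearly collinear, and the leading vertex is axial and independent of the emission angle [2]. Let $d\Gamma/d\omega$ be the uniform-field Cherenkov spectrum, given by the integrand of Eq. (24) of [2]. For $\omega\ll m$ and $B\gg B_e$ it equals $\alpha G_F^2(B/B_e)^2\omega^4(1-y)/288\pi^4$.

To second order in the photon transverse momentum, the longitudinal momentum mismatch is

$$
p_{1}^3-p_{2}^3-q^3=\kappa-\nu_{ij}-\omega(n-1),\qquad \kappa=\frac{q_\perp^2}{2yE'} .
$$

This is the phase that appears in (8) and (16), with $\Pi=-2\omega^2(n-1)$. The phase-space factor is that of (B.2). The proofs of (18) and (26) therefore carry over with $dw/dy$ replaced by $E\,d\Gamma/d\omega$. In particular,

$$
\frac{dP_A}{d\omega}\le\int dz\,\frac{d\Gamma}{d\omega}, \tag{30}
$$

and a uniform layer is described by (27) with $\zeta=L[\nu_{ij}+\omega(n-1)]$.

For $\zeta\to-\infty$, (27) gives $S\simeq1/(\pi|\zeta|)$. This is twice the single-edge probability of [5], as it should be for two edges. Ref. [5] also states that a layer of limited thickness gives the full probability $L\Gamma$. Our result for a thin layer is $L\Gamma/2$.

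## 5. Conclusion

Equation (9) gives the probability of $\nu_i\to\nu_j\gamma$ for any plane wave, with the propagation of the photon in the same field included. It contains the ultrarelativistic crossed-field and circular-wave rates of [1] and the weak-field Cherenkov rate of [2]. It also covers the fields of finite length to which those rates do not apply.

The absence of neutrino-mass suppression found in [1] persists, and in a thin field it holds even for massless neutrinos. The uniform-field rate, with all channels open, turns out to be a sharp upper limit on the axial probability in a slowly varying field. Numerically, (20) reads

$$
P_A\le2.2\cdot10^{-13}\Big(\frac{B}{B_e}\Big)^2\frac{E}{1\,\mathrm{GeV}}\,\frac{L}{1\,\mathrm m},\qquad
P_A\le2.8\cdot10^{-34}\,\frac{E}{1\,\mathrm{GeV}}\,\frac{\mathcal F}{1\,\mathrm{J/cm^2}}
$$

for a magnet and for a laser pulse, respectively.

We have counted only the exclusive final state $\nu\gamma$. Photons from the cascade that follows pair creation are not included. The Landau-level resonances at $B\gtrsim B_e$ [3] also lie outside this treatment.

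## Appendix A. The electron loop in a plane wave

**Kinematics.** By (2), the neutrino current $j^\mu=\bar u_2\gamma^\mu(1-\gamma_5)u_1$ acts on the electron as the external fields

$$
V=\frac{G_F}{\sqrt2}g_Vj\,e^{-iQx},\qquad W=-\frac{G_F}{\sqrt2}g_Aj\,e^{-iQx},\qquad Q=p_1-p_2 .
$$

They enter the Lagrangian as $-\bar e\gamma^\mu(V_\mu+\gamma_5W_\mu)e$. Below, $V$ and $W$ denote the amplitudes without the factor $e^{-iQx}$.

The Lorentz transformations $p_\perp\to p_\perp+p^+u_\perp$ leave $z$ unchanged and alter the wave potential only by a gauge transformation. We use them to set $Q_\perp=q_\perp=0$, and write $Q^-=\nu$.

We need the induced transverse current $R$, the expectation value of the derivative of the Hamiltonian with respect to $V_\perp$. By Furry's theorem its response to $V$ is even in $a$, and its response to $W$ is odd. A rotation by $\pi$ about the third axis reverses $a$ and all transverse components. Hence only $V_\perp$ and $W^\pm$ contribute.

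**Regularization.** We use Pauli–Villars fields, which subtract the limit $m\to\infty$. This removes the mass-independent anomaly, which cancels in the Standard Model [2, 6].

In the regularized theory we may rotate each fermion field by $e^{-i\gamma_5\Lambda}$, with $\Lambda=iW^+e^{-iQx}/\omega$. This eliminates $W^+$ and adds to the mass the term $i\gamma_5\rho$, with $\rho=-2imW^+/\omega$. It also changes $W^-$ into $W^--\nu W^+/\omega$. Since $Q\cdot j=0$ when the neutrino masses are dropped, the new minus component is $-2\nu W^+/\omega$.

**Vertices.** Split the Dirac field into components with $\alpha_3=\pm1$, in the bases $(R\!\uparrow,L\!\downarrow)$ and $(R\!\downarrow,L\!\uparrow)$. Eliminating the second pair gives the two-component Hamiltonian for evolution in $z$:

$$
\mathcal H=\mathcal D^\dagger\frac1{2p^+}\mathcal D+\sigma_3W^-,\qquad
\mathcal D=\pi_1\sigma_3+i\pi_2+m\sigma_1+\rho\sigma_2 . \tag{A.1}
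$$

Here $\boldsymbol\pi=p_\perp+a(z)-V_\perp$. In the unperturbed problem $\mathcal D^\dagger\mathcal D=\boldsymbol\pi^2+m^2$, so the evolution is a pure phase.

A perturbation lifts an electron from $p^+=-(1-v)\omega$ to $p^+=v\omega$, at the cost $(\boldsymbol\pi^2+m^2)/2\mu$. The matrix element of the first term of (A.1) is $[(1-v)\mathcal D^\dagger\delta\mathcal D-v\,\delta\mathcal D^\dagger\mathcal D]/2\mu$. Multiplying out the Pauli matrices, with $X\times Y=X_1Y_2-X_2Y_1$, we find

$$
\begin{aligned}
\Gamma_V[V]&=-\frac1{2\mu}\big[t\,\boldsymbol\pi\cdot V+i(\sigma_3\boldsymbol\pi+m\sigma_\perp)\times V\big],\\
\Gamma_A&=\frac{W^+}{\omega}\Big[-2\nu\sigma_3+\frac m\mu(m\sigma_3-\sigma_\perp\cdot\boldsymbol\pi)\Big].
\end{aligned}\tag{A.2}
$$

The terms of (A.1) quadratic in the perturbations either have zero trace or are independent of $a$.

**Response.** For a real transverse vector $\varepsilon$, first-order perturbation theory gives

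$$
\varepsilon\cdot R(z)=-i\!\int_0^1\!\frac{\omega\,dv}{2\pi}\!\int\!\frac{d^2p_\perp}{(2\pi)^2}\!\int_0^\infty\!\! d\theta\;
\mathrm{Tr}\big(\Gamma_V[\varepsilon]^\dagger(z)\,\Gamma(z')\big)\,e^{-i\nu z'}\exp\Big[-i\!\int_{z'}^z\!\frac{\boldsymbol\pi^2+m^2}{2\mu}\Big]. \tag{A.3}
$$

With a prime denoting the value at $z'$, the traces for $\Gamma=\Gamma_V$ and $\Gamma=\Gamma_A$ are

$$
\begin{gathered}
\frac{1}{2\mu^2}\big[t^2(\boldsymbol\pi\cdot\varepsilon)(\boldsymbol\pi'\cdot V)+(\boldsymbol\pi\times\varepsilon)(\boldsymbol\pi'\times V)+m^2\varepsilon\cdot V\big],\\
\frac{iW^+}{\mu\omega}\Big[\frac{m^2}{\mu}(\boldsymbol\pi-\boldsymbol\pi')-2\nu\boldsymbol\pi\Big]\times\varepsilon .
\end{gathered}
$$

Shift $p_\perp=\bar p-\langle a\rangle$, so that $\boldsymbol\pi=\bar p+\Delta$ and $\boldsymbol\pi'=\bar p+\Delta'$. The Gaussian integral over $\bar p$ gives the factor $\mu e^{-i\varphi}/(2\pi i\theta)$. It removes terms odd in $\bar p$ and replaces $\bar p^a\bar p^b$ by $\delta^{ab}\mu/(i\theta)$.

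Subtracting the value at $a=0$ from the vector response, we obtain

$$
R_V(z)=\frac1{2\pi^2}\int_0^\infty\! d\theta\;T(z,z')\,V_\perp e^{-i\nu z'}, \tag{A.4}
$$

with $T$ as in (4). The subtracted vacuum term is proportional to $Q^2$. It vanishes for a free photon and is a correction of relative order $\alpha$ for a dressed one.

The axial response is

$$
R_A(z)=\frac{W^+}{2\pi^2}\bigg\{\tilde f(z)e^{-i\nu z}-i\!\int_0^1\! dv\!\int_0^\infty\!\frac{d\theta}{\theta}\Big[\frac{m^2}{2\mu}(\tilde\Delta-\tilde\Delta')-\nu\tilde\Delta\Big]e^{-i\varphi-i\nu z'}\bigg\}. \tag{A.5}
$$

Its first term is the regulator contribution. Indeed, for $m\to\infty$ only small $\theta$ matters, $\Delta-\Delta'\to f\theta$, and the second term tends to $-\tilde fe^{-i\nu z}$.

**Derivation of (10).** From the definitions (3),

$$
\partial_z\varphi=\frac{m^2+\Delta^2}{2\mu},\qquad
\partial_{z'}\varphi=-\frac{m^2+\Delta'^2}{2\mu},\qquad
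\partial_{z'}\frac\Delta\theta=-\partial_z\frac{\Delta'}\theta=\frac{\Delta+\Delta'}{\theta^2}.
$$

At $\theta=0$ we have $\Delta/\theta=-\Delta'/\theta=f/2$. Differentiating, and then integrating by parts in $z$, gives

$$
\frac d{dz'}\int_{z'}^\infty\! dz\,\frac\Delta\theta e^{-i\varphi}=-f+i\int_0^\infty\!\frac{d\theta}{2\mu\theta}\big[\Delta(m^2+\Delta'^2)-\Delta'(m^2+\Delta^2)\big]e^{-i\varphi}.
$$

In (6) with $U=1$, the term $-f$ and the terms proportional to $m^2$ cancel. What remains is (10).

**Constant field.** Here $\Pi=(2\alpha/\pi)\int d\theta\,T$. Expansion of (4) to order $f^2$ gives

$$
\Pi_{\parallel,\perp}=-\frac{2\alpha}{\pi}m^2(y\chi)^2\int_0^1\! dv\,v(1-v)\Big[\frac{\{t^2,1\}}4+\frac{5+t^2}{24}\Big].
$$

For $m\to0$ we find instead

$$
\Pi_\perp=\frac{\alpha f^2}{4\pi}\int_0^1\! dt\,\frac{3+t^2}{1-t^2}\int_0^\infty\! d\theta\,\theta\,e^{-if^2\theta^3/24\mu}.
$$

These integrals reproduce (17), which checks the sign and normalization of (4).

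## Appendix B. Photon propagation and the phase-space integral

By the symmetry argument of Appendix A, the transverse photon field $\mathcal A(z)e^{-i\omega x^-}$ does not mix with the longitudinal one. Its own induced current is given by (A.4), with $V_\perp e^{-i\nu z'}$ replaced by $e\mathcal A(z')$. Maxwell's equation reads

$$
i\frac{d\mathcal A}{dz}=\frac{\alpha}{\pi\omega}\int_{-\infty}^z\! dz'\,T(z,z')\mathcal A(z')+\frac e{2\omega}\big(R_V+R_A\big).
$$

We multiply by $U(z)$, integrate over $z$, and use (5) together with $\mathcal A(-\infty)=0$. This gives $\mathcal A(+\infty)=-ie\mathcal M/2\omega$, where $\mathcal M=\int dz\,U(R_V+R_A)$. The quantity $e\mathcal M$ is the emission amplitude with all self-energy insertions summed.

In the last term of (A.5) we write $\nu e^{-i\nu z'}=i\partial_{z'}e^{-i\nu z'}$ and integrate by parts. The result is

$$
\mathcal M^a=\frac1{2\pi^2}\int dz\,e^{-i\nu z}\big(W^+G^a+H^{ab}V^b\big). \tag{B.1}
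$$

The functions $G$ and $H$ do not depend on the emission angle.

In the frame $q_\perp=0$ both neutrinos have the same transverse momentum $k$. Hence

$$
\nu=\nu_{ij}-\kappa,\qquad \kappa=\frac{yk^2}{2E'}\ge0 .
$$

In the original frame $q_\perp$ equals $-yk$ up to a constant shift. So $d^2q_\perp=yE'\,d\kappa\,d\phi$, where $\phi$ is the azimuth of $k$. The standard expression for the probability becomes

$$
P=\int\!\frac{d\omega\,d^2q_\perp}{(2\pi)^32\omega}\,\frac{e^2\|\mathcal M\|^2}{4EE'}
=\frac{\alpha}{4E}\int_0^1\! dy\int_0^\infty\!\frac{d\kappa}{2\pi}\int_0^{2\pi}\!\frac{d\phi}{2\pi}\,\|\mathcal M\|^2 . \tag{B.2}
$$

For a left-handed neutrino in the basis of (A.1), the spinor component with $\alpha_3=-1$ is $-k_-/2p^+$ times the one with $\alpha_3=+1$. Therefore, for any transverse vector $X$,

$$
j^+=4\sqrt{EE'},\qquad X\cdot j_\perp=j^+\Big(\frac{k_+X_-}{2E'}+\frac{k_-X_+}{2E}\Big).
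$$

The three terms of (B.1) are thus proportional to $1$, $e^{i\phi}$ and $e^{-i\phi}$, and they do not interfere after the integration over $\phi$. Summing over the initial mass states turns $g_Xe^{-i\nu_{ij}z}$ into $\Psi_X$. We obtain

$$
\int_0^{2\pi}\!\frac{d\phi}{2\pi}\|\mathcal M\|^2=\frac{G_F^2}{8\pi^4}\Big\{16EE'\|\hat G\|^2+\frac{8E\kappa}{y}\big[\|\hat H_-\|^2+(1-y)^2\|\hat H_+\|^2\big]\Big\}.
$$

Substitution into (B.2) gives (9).

## References

1. A. A. Gvozdev, N. V. Mikheev and L. A. Vassilevskaya, Phys. Rev. D **54**, 5674 (1996), hep-ph/9610219.
2. A. N. Ioannisian and G. G. Raffelt, Phys. Rev. D **55**, 7038 (1997), hep-ph/9612285.
3. A. A. Gvozdev, N. V. Mikheev and L. A. Vassilevskaya, *Resonance neutrino bremsstrahlung $\nu\to\nu\gamma$ in a strong magnetic field*, hep-ph/9702285.
4. H. Gies and R. Shaisultanov, *Neutrino interactions with a weak slowly varying electromagnetic field*, hep-ph/0009342.
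5. A. Ioannisian and N. Kazarian, *Transition radiation by neutrinos at an edge of magnetic field*, arXiv:1702.00943.
6. S. Meuren, C. H. Keitel and A. Di Piazza, *Nonlinear neutrino-photon interactions inside strong laser pulses*, arXiv:1504.02722.
7. J. D. Bjorken, J. B. Kogut and D. E. Soper, Phys. Rev. D **3**, 1382 (1971).
8. V. N. Baier, A. I. Milstein and V. M. Strakhovenko, Sov. Phys. JETP **42**, 961 (1975); W. Becker and H. Mitter, J. Phys. A **8**, 1638 (1975); S. Meuren, C. H. Keitel and A. Di Piazza, arXiv:1304.7672.
9. T. Podszus and A. Di Piazza, arXiv:2103.14637.
10. M. C. D. Marsh, J. H. Matthews, C. Reynolds and P. Carenza, arXiv:2107.08040.
11. M. Gell-Mann, Phys. Rev. Lett. **6**, 70 (1961).
12. T. Podszus and A. Di Piazza, arXiv:1812.08673; A. Ilderton, arXiv:1901.00317.
13. N. B. Narozhny, Sov. Phys. JETP **28**, 371 (1969); V. I. Ritus, Ann. Phys. **69**, 555 (1972).
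14. W. W. M. Allison and J. H. Cobb, Ann. Rev. Nucl. Part. Sci. **30**, 253 (1980).
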